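\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\O{\mathcal O}
\def\P{\mathcal P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Pythagoras numbers of totally real orders]{Pythagoras numbers of totally real orders:\\ cubic fields and arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all but at most twenty explicitly listed totally real cubic orders have Pythagoras number $6$. We then consider totally real orders of any fixed degree $d$, and prove that the Pythagoras number and the higher $g$-invariants always equal the upper bound coming from a subring of bounded discriminant. In particular, for prime $d$, all but finitely many orders have Pythagoras number $g_\Z(d)$, and in each degree only finitely many rings of integers have Pythagoras number at most $4$.
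\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

By Lagrange's theorem, four squares suffice for every positive integer, and the number $7$ shows that three do not. For a commutative ring $\O$, the corresponding invariant is the \textit{Pythagoras number} $\P(\O)$, the least $s$ such that every sum of squares in $\O$ is a sum of $s$ squares. Our aim is to determine it for orders in totally real number fields, without restricting to a parametric family. We first recall what is known.

Peters \cite{Pe} showed that $\P(\O)=5$ for all but a few real quadratic orders. Scharlau \cite{Sc} proved that Pythagoras numbers of totally real orders are unbounded, whereas Kala and Yatsyna \cite[Corollary 3.3]{KY} bounded them in terms of the degree. For cubic orders, their bound is $\P(\O)\leq 6$.

This bound was shown to be attained in several one-parameter families. Tinkov\'a \cite{Ti} treated the orders defined by $x^3-ax^2-(a+3)x-1$ with $a\geq 3$, and Gil-Mu\~noz and Tinkov\'a \cite{GMT} a family of non-monogenic simplest cubic fields. Kala, Sgallov\'a, and Tinkov\'a \cite[Theorem 1.2]{KST} proved $\P(\O)=6$ for Ennola's orders, defined by $x^3+(a-1)x^2-ax-1$ with $a\geq 4$. These proofs rest on a classification of indecomposable integers, which is available only in special families. In the other direction, Kr\'asensk\'y \cite{Kr} proved that the cubic order of discriminant $49$ has Pythagoras number $4$.

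Our first result concerns all totally real cubic orders, maximal or not.

\begin{theorem}\label{thm:cubic}
Let $\O$ be an order in a totally real cubic field $K$ of discriminant $\Delta_K$. Then $\P(\O)=6$, except possibly in the following twenty cases:
\begin{enumerate}
\item $\O=\O_K$ and $\Delta_K$ is one of
\[49,\ 81,\ 148,\ 169,\ 229,\ 257,\ 316,\ 321,\ 361,\ 404,\ 564,\ 568,\ 756,\ 788,\ 892,\ 940;\]
\item $\O=\Z+2\O_K$ and $\Delta_K\in\{49,81,148,169\}$.
\end{enumerate}
\end{theorem}

Thus $\P(\O)=6$ whenever the discriminant of $\O$ exceeds $2704$, or is odd and exceeds $361$. The orders in \cite{KST} and \cite{Ti} have odd discriminants at least $697$ and $729$, so both of these results are special cases. The proof uses neither units nor indecomposables.

Section \ref{sec:prelim} describes a normal form for cubic orders and a test for an element to require six squares. In Section \ref{sec:cubic} we apply the test to prove Theorem \ref{thm:cubic}.

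\medskip

The second part deals with arbitrary degree. Let $g_\O(r)$ be the least $s$ such that every sum of squares of linear forms in $r$ variables over $\O$ is a sum of $s$ such squares, so that $\P(\O)=g_\O(1)$. The numbers $g_\Z(r)$ are finite, with $g_\Z(r)=r+3$ for $r\leq5$ by Mordell and Ko, and $g_\Z(6)=10$ by Kim and Oh; see \cite{KrY}. For an order of degree $d$, we have $\P(\O)\leq g_\Z(d)$ \cite{KY}. Kr\'asensk\'y and Yatsyna \cite{KrY} extended this to $g_\O(r)\leq g_\Z(dr)$. Subfields can give better bounds \cite{KRS,KrY}; for example, $\P(\O_K)\leq5$ for quadratic extensions $K$ of $\Q(\sqrt5)$.

These bounds can be stated uniformly. Let $R$ be an order in a number field $F$, and $M$ a finitely generated torsion-free $R$-module. Denote by $g_R(M)$ the least $s$ such that every sum of squares of elements of $M$, taken in $\Sym^2_F(M\otimes\Q)$, is a sum of $s$ such squares. Then $g_R(R^r)=g_R(r)$, and
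\begin{equation}\label{eq:upper}
g_\O(r)\leq g_{\O\cap F}(\O^r)
\end{equation}
for every order $\O\subset K$ and every subfield $F\subseteq K$. It was observed in \cite{KrY} that bounds of this kind appear to be optimal in most cases that can be checked. We prove that subrings of small discriminant are the only reason for $g_\O(r)$ to fall below $g_\Z(dr)$.

\begin{theorem}\label{thm:general}
For all $d,r\geq1$ there is a constant $D(d,r)$ with the following property. For every order $\O$ in a totally real field $K$ of degree $d$, there is a subfield $F\subseteq K$ such that $R=\O\cap F$ has discriminant at most $D(d,r)$ and
\[g_\O(r)=g_R(\O^r).\]
\end{theorem}

Here $F=K$ is possible only for finitely many $\O$. This has the following consequences.

\begin{theorem}\label{thm:cons}
Fix $d\geq2$ and $r\geq1$, and let $\O$ range over the orders in totally real fields $K$ of degree $d$. Each of the following statements holds with finitely many exceptions.
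\begin{enumerate}
\item If $K$ has no subfields besides $\Q$ and $K$, then $g_\O(r)=g_\Z(dr)$.
\item If $K$ properly contains a fixed field $E$ of class number one and $K/E$ has no intermediate fields, then $g_{\O_K}(r)=g_{\O_E}([K:E]r)$.
\item If $d$ is odd with least prime factor $\ell$, then $\P(\O)\geq \ell+3$.
\item $\P(\O_K)\geq5$.
\end{enumerate}
\end{theorem}

For instance, $g_\O(3)=10$ for all but finitely many real quadratic orders, and $g_\O(2)=10$ for all but finitely many totally real cubic orders. Kr\'asensk\'y \cite{Kr} suggested that only finitely many totally real fields satisfy $\P(\O_K)\leq4$; part (4) proves this in each fixed degree.

Section \ref{sec:prelim2} collects the tools for Theorem \ref{thm:general}, which is proved in Section \ref{sec:general}. Section \ref{sec:cons} contains the proof of Theorem \ref{thm:cons}. Two matters are left open. We do not determine $\P(\O)$ for the nineteen orders of discriminant greater than $49$ listed in Theorem \ref{thm:cubic}, and our proof of Theorem \ref{thm:general} gives no explicit value of $D(d,r)$.

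\section{Preliminaries on cubic orders}\label{sec:prelim}

In this and the next section, $d$ denotes a coefficient rather than the degree, and congruences are modulo $2$.

\subsection{Binary cubic forms}
We write $(a,b,c,d)$ for the form
\[f(x,y)=ax^3+bx^2y-cxy^2-dy^3;\]
note the signs. By the Delone--Faddeev correspondence (see \cite[Section 2]{BST}), orders in cubic fields correspond to $\GL_2(\Z)$-classes of irreducible integral binary cubic forms. The order $\O$ of $f$ has a basis $1,\omega,\theta$ with
\begin{equation}\label{eq:table}
\omega^2=ac-b\omega+a\theta,\qquad \omega\theta=ad,\qquad \theta^2=bd+d\omega-c\theta,
\end{equation}
namely $\omega=a\xi$ and $\theta=d/\xi$, where $f(\xi,1)=0$. Its discriminant is
\[\Delta=b^2c^2+4ac^3+4b^3d-27a^2d^2+18abcd,\]
and the order of $2f$ is $\Z+2\O$. We normalize $f$ using superbases in the sense of Conway \cite{Co}, i.e., triples of vectors with sum zero, any two of which form a basis of $\Z^2$.

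\begin{lemma}\label{lem:normal}
Every totally real cubic order comes from a form $(a,b,c,d)$ for which $a$, $d$, and $e=b+c-a-d$ are positive.
\end{lemma}

\begin{proof}
A superbase $(z_1,z_2,z_3)$ cuts $\mathbb P^1(\R)$ into three arcs, whose endpoints are not zeros of $f$. If the arc between $z_1$ and $z_2$ contains at least two zeros, pass to $(z_1,-z_2,z_2-z_1)$. This divides the arc at its mediant, and the third new arc contains at most one zero. The lengths of nested Farey arcs tend to $0$, so after finitely many steps each arc contains one zero. Change coordinates so that the superbase is $(1,0),(0,-1),(-1,1)$ and $a>0$. The roots of $f(x,1)$ then satisfy $\xi_1<-1<\xi_2<0<\xi_3$. Hence $d=f(0,-1)$ and $e=f(-1,1)$ are positive.
\end{proof}

From now on, $f$ is irreducible and $a,d,e>0$. These three values can be permuted arbitrarily by the equivalences
\begin{equation}\label{eq:sym}
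(a,b,c,d)\sim(d,c,b,a),\qquad (a,b,c,d)\sim(a,\,3a-b,\,2b+c-3a,\,e).
\end{equation}
If $a=d$, then $b-c=f(1,1)\neq0$, so we may assume $b>c$.

\subsection{Method for finding elements of length six}
As in \cite{Ti,KST}, we use elements of the shape $7+\alpha^2+\beta^2$, and as in \cite{KY}, we lift their representations to quadratic forms over $\Z$. For integers $n\geq1$ and $m\geq0$, put $\alpha=\omega+n$, $\beta=\theta+m$, and
\begin{gather*}
p=2n-b,\qquad q=2m-c,\\
A=a(c-m)+n(b-n),\qquad B=ad-mn,\qquad C=d(b-n)+m(c-m).
\end{gather*}
Then \eqref{eq:table} becomes
\begin{equation}\label{eq:rel}
\alpha^2=A+p\alpha+a\beta,\qquad \alpha\beta=B+m\alpha+n\beta,\qquad \beta^2=C+d\alpha+q\beta.
\end{equation}
For $(u,v,w)\in\Z^3$, let $\kappa=uA+2vB+wC$ and
\[
\Phi=(1+u)X^2+2vXY+(1+w)Y^2-(up+2vm+wd)X-(ua+2vn+wq)Y+7-\kappa .
\]
We call a nonzero triple $(u,v,w)$ an \textit{obstruction} if $\Phi\geq0$ on $\R^2$ and
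\begin{equation}\label{eq:par}
ub+wd\equiv ua+wc\equiv0.
\end{equation}
The determinant of this system is congruent to $\Delta$, so $u$ and $w$ are even when $\Delta$ is odd. The pair $(n,m)$ is \textit{good} if it has no obstruction.

\begin{lemma}\label{lem:good}
If $f$ has a good pair, then $\P(\O)=6$.
\end{lemma}

\begin{proof}
Write $7+\alpha^2+\beta^2=\sum l_i(\alpha,\beta)^2$ with $l_i\in\Z[X,Y]$ of degree at most $1$. Let $(1+u)X^2+2vXY+(1+w)Y^2$ be the quadratic part of $\sum l_i^2$. By \eqref{eq:rel} and the linear independence of $1,\alpha,\beta$, we have $\sum l_i^2=\Phi$. This polynomial is nonnegative and has even linear coefficients, so $u=v=w=0$ and $\sum l_i^2=X^2+Y^2+7$. Hence one $l_i$ is $\pm X$, another is $\pm Y$, and the rest are integers whose squares sum to $7$. There are therefore at least six summands. The upper bound is \cite[Corollary 3.3]{KY}.
\end{proof}

\begin{lemma}\label{lem:types}
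Every obstruction satisfies $u,w\geq-1$, $v^2\leq(1+u)(1+w)$, and $\kappa\leq7$. It is of one of the following types.
\begin{enumerate}
\item[(I)] $u=w=0$, $m=n$, and $n^2\geq2ad-7$.
\item[(II)] $w=-1$, $v=0$, $q=ua$, and $\Phi=(1+u)X^2+(d-up)X+7+C-uA$. If $u=-1$, then $p=-d$.
\item[(III)] $u=-1$, $w\geq0$, $v=0$, $p=wd$, and $\Phi=(1+w)Y^2+(a-wq)Y+7+A-wC$.
\item[(IV)] $u,w\geq0$, $u+w>0$, and
\begin{equation}\label{eq:k1}
\kappa\geq u(A-2|B|)+w(C-2|B|).
\end{equation}
If $B\geq0$ and $u\equiv w$, then also
\begin{equation}\label{eq:k2}
\kappa\geq u(A-B)+w(C-B).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The quadratic part and the constant term of $\Phi$ are nonnegative, and the linear part vanishes on the kernel of the quadratic part. This gives the initial inequalities, (II), and (III). If $u=w=0$, it gives $v=1$ and $m=n$, and then $\min\Phi=7-2B-n^2=n^2+7-2ad$.

In case (IV) we have $2|v|\leq u+w+2$, hence $|v|\leq u+w$, which gives \eqref{eq:k1}. Put $k=u+w+2v+2\geq0$, so that $\kappa=u(A-B)+w(C-B)+(k-2)B$. If $k=0$, then $w=u$ and $v=-1-u$, and $\Phi(X,X)$ is linear with slope $ue+2(m+n)>0$. This is impossible, so $k\geq2$ when $u\equiv w$.
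\end{proof}

Consequently, type (IV) cannot occur under either of the following conditions:
\begin{enumerate}
\item[(T1)] $u\equiv w$, $B\geq0$, $A-B\geq4$, and $C-B\geq4$;
\item[(T2)] $A-2|B|\geq8$ and $C-2|B|\geq8$, where the first $8$ may be replaced by $7$ if $a\neq2n$, and the second if $d\neq2m$.
\end{enumerate}
For the refinement in (T2), note that an obstruction would have $u+w=1$, $|v|\leq1$, and $\kappa=7$. Then $\Phi$ would have zero constant term and a nonzero linear term.

Most often we take $n=a$ and $m=d-j$, in which case
\begin{equation}\label{eq:j}
A=a(e+j),\qquad B=aj,\qquad C=de+j(q+j).
\end{equation}
We call $(a,d)$ the \textit{central pair}. Its parameters $p_0=2a-b$ and $q_0=2d-c$ satisfy $p_0+q_0=a+d-e$. For this pair, Lemma \ref{lem:types} shows that
\begin{equation}\label{eq:central}
\text{(I) requires } a=d\leq2,\quad \text{(II) requires } q_0\leq d+\tfrac7e,\quad \text{(III) requires } p_0\leq a+\tfrac7e.
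\end{equation}

\section{Pythagoras number in cubic orders}\label{sec:cubic}

\subsection{Small cases}
We start with the forms that the general arguments below will leave over.

\begin{table}[ht]
\centering\scriptsize
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|l|c|c|c|l|}
\hline
$(a,b,c,d)$ & $(n,m)$ & $(A,B,C)$ & $(p,q)$ & Remaining triples $(u,v,w)$\\
\hline
$(1,7,-1,1)$ & $(3,0)$ & $(11,1,4)$ & $(-1,1)$ & $(1,0,-1)^*$; $(0,-1,2)$ $[\frac12,-\frac12]$\\
$(1,6,c,1)$, $c=-3,-2$ & $(2,0)$ & $(c+8,1,4)$ & $(-2,-c)$ & $(0,-1,2)$ $[\frac32,\frac12]$\\
$(1,6,c,1)$, $-1\leq c\leq5$ & $(1,0)$ & $(c+5,1,5)$ & $(-4,-c)$ & for $c=-1$: $(2,-1,0)$ $[-1,0]$\\
$(1,5,c,1)$, $1\leq c\leq4$ & $(1,0)$ & $(c+4,1,4)$ & $(-3,-c)$ & $(0,-1,2)$ $[\frac12,-\frac12]$; for $c=1$: $(1,-1,1)^*$\\
$(1,4,3,1)$ & $(1,0)$ & $(6,1,3)$ & $(-2,-3)$ & $(0,-1,2),(0,0,2)$ $[0,-1]$\\
\hline
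$(1,6,0,2)$ & $(2,1)$ & $(7,0,7)$ & $(-2,2)$ & $(0,v,1)^*$; $(2,0,-1)^*$\\
$(1,b,4,2)$, $4\leq b\leq6$ & $(2,1)$ & $(2b-1,0,2b-1)$ & $(4-b,-2)$ & for $b=4$: $(0,v,1)^*$\\
$(1,6,2,2)$ & $(1,2)$ & $(5,0,10)$ & $(-4,2)$ & $(2,0,-1)$ $[-2,0]$\\
$(1,5,2,2)$ & $(1,3)$ & $(3,-1,5)$ & $(-3,4)$ & $(0,-1,1)^*$; $(2,2,1)^*$; $(4,0,-1)^*$;\\
&&&& $(2,0,0)$ $[-1,0]$; $(2,1,0)$ $[0,2]$;\\
&&&& $(0,0,1),(0,1,1)$ $[1,1]$\\
$(1,0,7,2)$ & $(1,3)$ & $(3,-1,10)$ & $(2,-1)$ & $(-1,0,1)^*$; $(2,0,0),(2,1,0)$ $[1,1]$\\
$(1,3,5,3)$ & $(1,2)$ & $(5,1,12)$ & $(-1,-1)$ & none\\
\hline
$(2,10,-4,2)$ & $(4,1)$ & $(14,0,7)$ & $(-2,6)$ & $(0,v,1)^*$\\
$(2,8,c,2)$, $c=4,6$ & $(2,1)$ & $(2c+10,2,c+11)$ & $(-4,2-c)$ & none\\
$(2,4,6,6)$ & $(3,2)$ & $(11,6,14)$ & $(2,-2)$ & $(1,-1,0),(0,-1,1)$ $[-2,-3]$\\
$(2,2,8,6)$ & $(2,3)$ & $(10,6,15)$ & $(2,-2)$ & $(1,-1,0),(0,-1,1),(3,-2,0)$ $[-3,-4]$\\
$(2,-2,10,4)$ & $(2,4)$ & $(4,0,8)$ & $(6,-2)$ & $(1,-1,0)$ $[-2,-3]$; $(1,0,0),(1,1,0)$ $[1,1]$\\
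$(4,8,4,4)$ & $(5,3)$ & $(19,1,15)$ & $(2,2)$ & none\\
\hline
\end{tabular}
\medskip
\caption{Good pairs for some small forms.}\label{tab}
\end{table}

\begin{lemma}
All the pairs in Table \ref{tab} are good.
\end{lemma}

\begin{proof}
Type (I) does not occur, as $m\neq n$. Types (II) and (III) each allow at most one triple. Type (IV) allows only triples with $u(A-|B|)+w(C-|B|)\leq7+2|B|$. The last column lists the triples not excluded by \eqref{eq:par} and Lemma \ref{lem:types}. For a starred triple, $\Phi$ has zero constant term and a nonzero linear term. For the others, $\Phi$ is negative at the point $[X,Y]$ that follows them.
\end{proof}

Two more orders need a different element.

\begin{lemma}\label{lem:two}
The orders of $(1,5,0,1)$ and $(1,4,2,1)$ have Pythagoras number $6$.
\end{lemma}

\begin{proof}
These orders are generated by a root $\xi$ of $g=x^3-5x-1$ and of $g=x^3+2x^2-4x-1$, respectively. Put $h=x^2-2$ in the first case and $h=x^2+2x-1$ in the second, and let $G=h^2+x^2+(x+1)^2+3$. A representation of $G(\xi)$ as a sum of squares gives
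\[\sum l_i^2=G+(sx+t)g\]
with $l_i\in\Z[x]$ of degree at most $2$. The coefficients of $x^3$ and $x$ show that $s$ and $t$ are even, and that of $x^4$ then gives $s\geq0$.

In the first case, evaluation at $-1$ and $1$ gives $s\leq t\leq-s$, so $s=t=0$. In the second, evaluation at $-2$ and $\frac12$ gives $t\geq2s$ and $\frac s2+t<3$, so $s=0$ and $t\in\{0,2\}$. In both cases exactly one $l_i$ is quadratic. If $t=2$, it is $\pm(x^2+3x+j)$, and the other squares sum to $(-1-2j)x^2-(10+6j)x+3-j^2$. This forces $j=-1$, but $x^2-4x+2$ takes negative values.

So $t=0$, the quadratic $l_i$ is $\pm(h+j)$, and the other squares sum to $2x^2+2x+4-2jh-j^2$. For $j\geq1$ this is unbounded below. For $j\leq-1$ it takes the value $4+4j-j^2<0$, at $x=0$ or $x=-1$, respectively. Thus $j=0$. The only representation of $2x^2+2x+4$ by nonzero squares is $x^2+(x+1)^2+1+1+1$, so six squares are needed.
\end{proof}

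\subsection{Forms with $a,d,e\geq2$}

\begin{proposition}\label{prop:A}
If $a,d,e\geq2$ and $f\not\equiv0$, then $\P(\O)=6$.
\end{proposition}

\begin{proof}
Let $\Delta$ be odd, so that types (II) and (III) do not occur. By (T1), the central pair is good unless $a=d=2$. We can avoid this by a permutation unless $a=d=e=2$. In that case $b,c$ are odd, $b+c=6$, and we may assume $c\leq1$. The pair $(2,1)$ is then good, since $B=2$, $A-B=4$, and $C-B=5-c\geq4$.

Let $\Delta$ be even. Then $f$ has a unique multiple zero modulo $2$, and after a permutation it is $(1,1)$. Hence \eqref{eq:par} says $u\equiv w$, and $a,d$ are not both even. The central pair has no obstruction of type (I) or (IV). By the first symmetry in \eqref{eq:sym}, we may suppose that it has one of type (II). Then $q_0$ is an odd multiple of $a$, and either
\[q_0\geq a,\ \ p_0<d,\qquad\text{or}\qquad q_0=-a,\ \ p_0=-d,\ \ e=2(a+d).\]

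Consider the pair $(a,d-1)$. Type (I) would give $a^2+2a\leq7$. Type (II) is impossible as $q_0-2$ is not an odd multiple of $a$, and type (III) as $p_0<d$. By \eqref{eq:j}, $A-B=ae$ and $C-B=de+q_0-a-1$, so (T1) applies unless $d=e=2$ and $q_0=a$. In this last case $a\geq3$, and Lemma \ref{lem:types} leaves only the triple $(0,-1,2)$. For it, $\Phi=(X-Y-1)^2+2Y^2+2Y$ takes negative values.
\end{proof}

\subsection{Monic forms}

\begin{proposition}\label{prop:B}
If $1=a\leq d\leq e$, then $\P(\O)=6$ or $\Delta$ is one of the sixteen numbers in Theorem \ref{thm:cubic}(1).
\end{proposition}

\begin{proof}
By \eqref{eq:par}, we have $u\equiv wc$ throughout.

\smallskip
\textit{Case $d=1$.} Here $u\equiv w$, $b+c\geq3$, and we assume $b>c$. For $b\geq7$, take the pair $(2,0)$, which has $(A,B,C)=(2b+c-4,1,b-2)$ and $p\leq-3$. By (T1), only type (II) can occur. Then $b,c$ are odd, $u=-c\geq1$, and $A\geq b$. The constant term $b+5-uA$ forces $u=1$, and $\Phi=2X^2+(b-3)X+10-b$ is nonnegative only for $b=7$.

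Table \ref{tab} and Lemma \ref{lem:two} cover $(b,c)=(7,-1)$ and all the cases with $b\leq6$ except the following:
\[
\begin{array}{c|ccccccccc}
(b,c)&(2,1)&(3,0)&(3,1)&(4,-1)&(4,0)&(3,2)&(4,1)&(5,-2)&(5,-1)\\ \hline
\Delta&49&81&148&169&229&257&321&361&404
\end{array}
\]

\smallskip
\textit{Case $2\leq d\leq e\leq3$.} We use the central pair, for which $\kappa=ue+wde$ and type (I) does not occur. For a triple $(2,v,0)$, the polynomial $\Phi(0,Y)$ excludes $v=1$. For $v=0$ and $v=-1$ we get, respectively,
\[\Phi=(Y-1)^2+3X^2-2pX+6-2e,\qquad \Phi=(Y-X)^2+2X^2-2(p-d)X+7-2e.\]
So such an obstruction requires
\begin{equation}\label{eq:20}
p^2\leq18-6e\quad\text{or}\quad (p-d)^2\leq14-4e.
\end{equation}

If $d=e=3$, then $\Delta$ is odd, there are no other triples, and \eqref{eq:20} means $p\in\{0,2,3,4\}$. The second symmetry in \eqref{eq:sym} replaces $p$ by $1-p$, so we can avoid these values.

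If $(d,e)=(2,3)$, then $q=-p$, $u$ is even, and \eqref{eq:20} means $0\leq p\leq3$. Type (II) requires $q\in\{0,2,4\}$. The only other triples are $(0,v,1)$. Here $\Phi(X,0)$ excludes $v=1$, and $\Phi$ is $(X-1)^2+2Y^2-qY$ or $(X-Y+1)^2+Y^2+(4-q)Y$, whence $q\in\{0,4\}$. This leaves $b\in\{-1,0,1,2,4,6\}$. The forms with $b=\pm1$ are reducible, $b=6$ is in Table \ref{tab}, and $b=0,2,4$ give $\Delta=756,564,788$.

If $d=e=2$, we may assume that $b$ is even. Then $p$ is even, $q=1-p$, and $u\equiv w$. Suppose that $p\notin\{-2,0,2,4\}$. This excludes \eqref{eq:20} and type (III). Type (II) leaves only $p=-4$, where $\Phi=6X^2+22X+1$ takes negative values. The only other triples are $(1,v,1)$. Restricting $\Phi$ to the axes gives $|p+2+4v|\leq2$ and $|2-p+2v|\leq2$, so $|3p-2|\leq6$, a contradiction. Of the four excluded values, $p=2$ gives a reducible form, and $p=-2,0,4$ give $\Delta=568,316,892$.

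\smallskip
\textit{Case $d\geq2$, $e\geq4$.} The central pair has no obstruction of type (I). It has none of type (IV) either, because $de\geq8$ and $w=0$ forces $u$ to be even. For type (III), $w$ and $c$ are odd, and \eqref{eq:central} gives $p_0=d=2$. Then $b=0$ and $\Phi=2Y^2+eY+7-e$, so $f=(1,0,7,2)$, which is in Table \ref{tab}.

Suppose that there is an obstruction of type (II). Then $\Delta$ is even, $p_0<d$, and $d-1\leq c\leq2d+1$. If $c=1$, then $d=2$ and $\Phi=4X^2+(3e+2)X+7-e$ is negative at $-1$. Hence $c\geq2$. Take the pair $(1,m)$ with
\[m=\lfloor c/2\rfloor-1\ \text{ if } c\geq6,\qquad m=0\ \text{ if } c\leq5.\]
Types (I)--(III) are excluded by $m\neq1$, $q\leq-2$, and $p<d$. By \eqref{eq:j}, we have $B\geq0$, $A-B=e\geq4$, and $A-2B\geq0$; in particular, \eqref{eq:k2} excludes $w=0$. By \eqref{eq:k2} and \eqref{eq:k1}, it now suffices to have $C-B\geq4$ for odd $c$, and $C-2B\geq8$ for even $c$.

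If $c\geq6$, then $d\geq3$, and the relevant quantity equals $de+j(j-4)\geq8$. If $c\leq5$, the two conditions read $d(b-2)\geq4$ and $d(b-3)\geq8$. Here $b\geq d+5-c$, and $d$ is even if $c$ is. Moreover, $(c,d)=(5,2)$ gives $q_0=-1$, hence $p_0=-2$ and $b=4$. So the conditions can fail only for
\[(1,3,5,3),\qquad (1,5,2,2),\qquad (1,6,2,2),\qquad (1,b,4,2)\ \text{ with } 3\leq b\leq6.\]
These are in Table \ref{tab}, except for $(1,3,4,2)$, which has $\Delta=940$.
\end{proof}

\subsection{Forms divisible by $2$}

\begin{proposition}\label{prop:C}
If $f\equiv0$, then $\P(\O)=6$ or $f/2$ has discriminant $49$, $81$, $148$, or $169$.
\end{proposition}

\begin{proof}
Assume $a\leq d\leq e$. These numbers are even, and so are $p_0$ and $q_0$.

\smallskip
\textit{Case $a\geq4$.} The central pair has no obstruction of type (I) or (IV), so suppose that it has one of type (II) or (III). In both cases $p_0\leq a$; for type (II), use that $q_0\geq0$ or $p_0=-d$. If $e=4$, then $\{p_0,q_0\}=\{0,4\}$ and $f\sim(4,8,4,4)$, which is in Table \ref{tab}.

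Let $e\geq6$. Put $i=1$ if $p_0\in\{0,d,2d,\dots\}$, and $j=1$ if $q_0\in\{-a,0,a,\dots\}$; otherwise let $i$, respectively $j$, be $0$. Take the pair $(a+i,d-j)$. It has $p=p_0+2i$ and $q=q_0-2j$, which excludes (II) and (III), while $mn\leq(a+1)d<2ad-7$ excludes (I). Further, $|B|\leq d$ and
\[A=ae+aj-i(p_0+1)\geq ae-a-1,\qquad C=de-di+j(q_0-1)\geq de-2d-1.\]
Thus $A-2|B|\geq2e-5\geq7$ and $C-2|B|\geq d(e-4)-1\geq7$, and (T2) applies.

\smallskip
\textit{Case $a=2$, $d\geq4$.} Again, the central pair can only have obstructions of types (II) and (III). Type (III) requires $b=4$. Type (II) requires $d\leq c\leq2d+2$ and $b\geq2$. Here $b=2$ only if $d=e$, and then \eqref{eq:sym} changes $b$ to $4$.

If $b=4$, take the pair $(3,m)$ with $m=\lfloor2d/3\rfloor$. Then $m\neq3$, $p=2$, and $q<0$, which excludes (I)--(III). Since $0\leq B\leq2$ and $c-m\geq4$, we have $A-2B\geq7$ and $C-2B\geq8$, and (T2) applies.

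If $b\geq6$, then $e\geq6$, as otherwise $f=(2,6,4,4)$ would be reducible. Take the pair $(2,c/2-2)$, so that $1\leq j\leq d$ in \eqref{eq:j}. Types (I)--(III) are excluded by $4<4d-7$, $q=-4$, and $p<0$. We have $A-2B=2(e-j)\geq0$ and $C-2B=de+j(j-8)\geq8$, so $w=0$. Then $2|v|\leq u+1$ and $\kappa\geq2ue-2j$. This forces $u=1$, and then $v=-1$. But now
\[\Phi=(Y-X+1)^2+X^2+(d+e-4)X+6-2(e-j)\]
is negative at $(-3,-4)$.

\smallskip
\textit{Case $a=d=2$.} Here $b+c\geq6$, and we assume $b>c$. Let $b\geq10$ and $(b,c)\neq(10,-4)$. If $c\neq2$, take the pair $(3,1)$, which has $p\leq-4$, $B=1$, $C=2b+c-7\geq11$, and $A\geq C+2$. Only type (II) with $u=1-c/2\geq1$ remains, and the constant term forces $u=1$. Then $\Phi=2X^2+(b-4)X+11-b$ is negative at $-1$. If $c=2$, take the pair $(3,2)$, which has $(A,B,C)=(3b-9,-2,2b-6)$. Only $\Phi=2X^2+(b-4)X+10-b$ remains, and it is negative at $-1$ as well.

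The cases $(b,c)=(10,-4),(8,6),(8,4)$ are in Table \ref{tab}, and so are
\[(2,8,2,2)\sim(2,4,6,6),\qquad (2,6,4,2)\sim(2,2,8,6),\qquad (2,8,0,2)\sim(2,-2,10,4).\]
This leaves $(b,c)=(4,2),(6,0),(6,2),(8,-2)$, which give the four stated discriminants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
By Lemma \ref{lem:normal} and \eqref{eq:sym}, Propositions \ref{prop:A}--\ref{prop:C} cover all orders. According to the tables \cite{CS}, each of the sixteen numbers is the discriminant of exactly one cubic field, and none is $k^2$ times the discriminant of a cubic field with $k>1$. So the corresponding orders are maximal.
\end{proof}

\section{Preliminaries on lattices and symmetric squares}\label{sec:prelim2}

From now on, $d$ is again the degree. Put $N=dr$, $V=\Q^N$, and $S=\Sym^2_\Q V$. The subscript $\R$ denotes extension of scalars. Let $\Sigma\subset S$ be the set of sums of squares of elements of $\Z^N$. We view a symmetric bilinear form $B$ on $V$ as the linear functional $xy\mapsto B(x,y)$ on $S$.

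For a field $F\subset M_N(\Q)$ containing the identity matrix, let $W(F)$ be the kernel of the surjection $\pi_F\colon S\to\Sym^2_FV$. It is spanned by the elements $(\lambda x)y-x(\lambda y)$ with $\lambda\in F$. So its annihilator consists of the forms for which all elements of $F$ are self-adjoint.

A $\Z$-basis of an order $\O\subset K$ identifies $\O^r$ with $\Z^N$, and $K$ with a subfield of $M_N(\Q)$ such that $K\cap M_N(\Z)=\O$. For subfields $F\subseteq E\subseteq K$ we have $W(F)\subseteq W(E)$, and therefore
\begin{equation}\label{eq:chain}
g_\O(r)\leq g_{\O\cap E}(\O^r)\leq g_{\O\cap F}(\O^r)\leq g_\Z(N)<\infty.
\end{equation}
This is the argument of \cite{KY,KrY}, and it proves \eqref{eq:upper}. For the lower bound we need three lemmas. The first one selects the basis.

\begin{lemma}\label{lem:basis}
There is a constant $c_d$ such that every totally real order $\O\subset K$ of degree $d$ has a $\Z$-basis with the following property. Some real symmetric bilinear form $H$ vanishes on $W(K)$ and satisfies $|x|^2\leq H(x,x)\leq c_d|x|^2$ for all $x\in\R^N$.
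\end{lemma}

\begin{proof}
A lattice is well-rounded if its shortest nonzero vectors span the ambient space. McMullen \cite{Mc} proved that every compact orbit of the positive diagonal group on $\SL_d(\R)/\SL_d(\Z)$ contains such a lattice. The orbit of the rescaled Minkowski embedding of $\O$ is compact by Dirichlet's unit theorem. Hence $\O$ is well-rounded of covolume $1$ for some inner product $\sum_\sigma t_\sigma\sigma(x)\sigma(y)$ with $t_\sigma>0$.

By Hadamard's inequality, its shortest vectors have length at least $1$. By Mahler's criterion, it then has a basis whose Gram matrix lies in a compact set of positive definite matrices depending only on $d$. Elements of $K$ are self-adjoint for this inner product. So we can take for $H$ a multiple of the orthogonal sum of $r$ copies of it.
\end{proof}

The \textit{graph} of a symmetric matrix $B$ joins the indices $i\neq k$ when $B_{ik}\neq0$.

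\begin{lemma}\label{lem:graph}
Let $B$ be a real symmetric $h\times h$ matrix with connected graph. For $v\in(\R^\times)^h$, let $B_v$ be the unique matrix that agrees with $B$ off the diagonal and satisfies $B_vv=0$. Then the set of $v$ for which $B_v$ is positive semidefinite with kernel $\R v$ is open and nonempty.
\end{lemma}

\begin{proof}
The condition says that $B_v$ has $h-1$ positive eigenvalues, so it is open. We find one such $v$ by induction, the case $h=1$ being trivial. Number the indices so that the matrix $B'$ obtained by deleting the last one has connected graph. Let $b\neq0$ consist of the first $h-1$ entries of the last column.

By induction and openness, there is a suitable $v'$ for $B'$ with $\beta=b^Tv'\neq0$. Put $v=(v',t)$ with $t\beta<0$. The last diagonal entry of $B_v$ is $-\beta/t>0$, and its Schur complement is
\[B'_{v'}-t\diag(b_i/v'_i)+(t/\beta)\,bb^T.\]
For small $t$, this matrix has at least $h-2$ positive eigenvalues.
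\end{proof}

The last lemma is an instance of the relation between diagonal flows and Diophantine approximation, cf.\ \cite{Da}.

\begin{lemma}\label{lem:rec}
Let $F\subset M_N(\Q)$ be a totally real field, and let $\Omega\subset V_\R$ be open and nonempty. There are $v\in\Omega$ and a sequence of $F$-linear maps $U_k\in\GL_N(\Z)$ such that $U_kx\to0$ in $V_\R/F_\R v$ for every $x\in V$.
\end{lemma}

\begin{proof}
Identify $V$ with $F^h$. If $h=1$, choose $v$ with $F_\R v=V_\R$. Otherwise, let $G=\SL_h(F_\R)$, and let $\Gamma$ be the stabilizer of $\Z^N$ in $\SL_h(F)$. As $\Gamma$ is an arithmetic subgroup of a semisimple group, $G/\Gamma$ has finite invariant measure \cite{BH}.

Put $T=\diag(2^{1-h},2,\dots,2)$, and let $\varepsilon$ be the first basis vector of $F^h$. The set of $g\in G$ with $g^{-1}\varepsilon\in\Omega$ is open and nonempty. By Poincar\'e recurrence, it contains some $g$ for which $T^{n_k}gU_k$ is bounded for suitable $n_k\to\infty$ and $U_k\in\Gamma$. The last $h-1$ coordinates of $gU_kx$ are then $O(2^{-n_k})$, so we can take $v=g^{-1}\varepsilon$.
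\end{proof}

\section{Pythagoras number in arbitrary degree}\label{sec:general}

The elements of $W(K)$ are quadratic relations among basis vectors, and they are what can shorten a sum of squares. Infinitely many orders may share a relation, as every basis $1,\xi,\xi^2$ does. The next proposition shows that shared relations can be avoided, unless they come from a common subfield.

For a subspace $W\subseteq S$, let $F(W)\subseteq M_N(\Q)$ be the set of matrices that are self-adjoint for every symmetric bilinear form vanishing on $W$.

\begin{proposition}\label{prop:key}
Let $K\subset M_N(\Q)$ be a totally real field and $W\subseteq W(K)$ a subspace. Then $F=F(W)$ is a subfield of $K$. For every $Q\in\Sigma$, there is an $F$-linear $U\in\GL_N(\Z)$ such that
\[Q'\in\Sigma,\quad Q'-UQ\in W\qquad\Longrightarrow\qquad \pi_F(Q')=\pi_F(UQ).\]
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the space of real symmetric bilinear forms vanishing on $W$. We use coordinates with respect to a basis $e_1,\dots,e_N$ of $V_\R$ in which $K$ acts diagonally, so each index belongs to an embedding of $K$. The space $\mathcal B$ contains every form for which different eigenspaces of $K$ are orthogonal, and in particular all diagonal forms.

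Join $i\neq k$ by an edge if $B(e_i,e_k)\neq0$ for some $B\in\mathcal B$. An operator that is self-adjoint for all diagonal forms is diagonal. It follows that $F_\R$ is the algebra of diagonal operators that are constant on the components of this graph. Indices belonging to the same embedding of $K$ are adjacent, so $F_\R\subseteq K_\R$, and $F$ is a subfield of $K$. The components correspond to the embeddings $\tau$ of $F$, and they span the summands of $V_\R=\bigoplus_\tau V_\tau$.

A generic $B\in\mathcal B$ has exactly this graph. Applying Lemma \ref{lem:graph} to each block, we obtain a nonempty open set $\Omega\subset(\R^\times)^N$ such that, for every $v=\sum v_\tau\in\Omega$, the space $\mathcal B$ contains a positive semidefinite form $L$ with kernel $\bigoplus_\tau\R v_\tau=F_\R v$. Choose $v\in\Omega$ and $U_k$ by Lemma \ref{lem:rec}. Put $\overline V=V_\R/F_\R v$, and write $\overline G$ for the image of $G\in S_\R$ in $\Sym^2\overline V$.

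We claim that, for any fixed norms, there is a constant $c$ such that
\begin{equation}\label{eq:norm}
\|\pi_F(G)\|\leq c\,\|\overline G\|\qquad\text{for all } G\in W_\R.
\end{equation}
By linear algebra, it suffices to show that $\overline G=0$ implies $\pi_F(G)=0$. Now $\pi_F(G)$ consists of the diagonal blocks $G_\tau\in\Sym^2V_\tau$. If $\overline G=0$, then $G_\tau=v_\tau y$ for some $y\in V_\tau$. All diagonal forms vanish on $G$, so $v_iy_i=0$ for each $i$. As $v_i\neq0$, we get $y=0$, which proves the claim.

Suppose that no $U_k$ has the required property. Then there are $Q'_k\in\Sigma$ such that $G_k=Q'_k-U_kQ$ lies in $W$ and $\pi_F(G_k)\neq0$. Writing $Q=\sum x_i^2$, we obtain
\[L(Q'_k)=L(U_kQ)=\sum_i L(U_kx_i,U_kx_i)\longrightarrow0.\]
The form $L$ is positive definite on $\overline V$, and both $Q'_k$ and $U_kQ$ are sums of squares. So their images in $\Sym^2\overline V$ tend to $0$. Hence $\overline{G_k}\to0$, and $\pi_F(G_k)\to0$ by \eqref{eq:norm}. This is impossible, since the $\pi_F(G_k)$ are nonzero points of the lattice $\pi_F(\Sym^2\Z^N)$.
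\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that the theorem fails for some $d$ and $r$. By \eqref{eq:chain}, for each $j$ there is then a totally real order $\O_j\subset K_j$ of degree $d$ such that
\begin{equation}\label{eq:contra}
g_{\O_j}(r)<g_R(\O_j^r)
\end{equation}
for every subring $R=\O_j\cap F$ of discriminant at most $j$. Identify $\O_j^r$ with $\Z^N$ using the basis from Lemma \ref{lem:basis}, and let $H_j$ be the corresponding form.

Among the subspaces of $S$ contained in $W(K_j)$ for infinitely many $j$, choose $W$ of maximal dimension, and keep only those $j$. By Proposition \ref{prop:key}, $F=F(W)$ is a subfield of every $K_j$. The ring $R=\O_j\cap F=M_N(\Z)\cap F$ and its action on $\Z^N$ do not depend on $j$. Put $s=g_R(\Z^N)$.

Choose $Q\in\Sigma$ such that $\pi_F(Q)$ is not a sum of fewer than $s$ squares of elements of $\Z^N$. This property is preserved by $F$-linear elements of $\GL_N(\Z)$. So we may assume that Proposition \ref{prop:key} holds for $Q$ with $U=1$.

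For all large $j$, \eqref{eq:contra} provides a sum $Q_j=\sum_i y_{ij}^2\in\Sigma$ of fewer than $s$ squares with $Q_j-Q\in W(K_j)$. If $Q=\sum x_i^2$, then
\[\sum_i|y_{ij}|^2\leq H_j(Q_j)=H_j(Q)\leq c_d\sum_i|x_i|^2.\]
Thus some $Q'$ equals $Q_j$ for infinitely many $j$. The maximality of $W$ gives $Q'-Q\in W$, and so $\pi_F(Q')=\pi_F(Q)$. This contradicts the choice of $Q$.
\end{proof}

\section{Fields with small Pythagoras number}\label{sec:cons}

For part (4) of Theorem \ref{thm:cons}, we need a lower bound that holds already for modules of rank two.

\begin{lemma}\label{lem:five}
Let $F$ be a number field and $M$ a finitely generated torsion-free $\O_F$-module of rank at least $2$. Then $g_{\O_F}(M)\geq5$.
\end{lemma}

\begin{proof}
Let $\mathfrak o$ be a dyadic completion of $\O_F$, with uniformizer $\varpi$. The module $M$ is dense in the free module $M\otimes_{\O_F}\mathfrak o$, whose sums of four squares form a compact set. So it suffices to find a binary form over $\mathfrak o$ that is a sum of squares of linear forms, but not of four.

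For every binary quadratic form $\psi$ over $\mathfrak o$, the form $2\psi$ is a sum of squares, since $2xy=(x+y)^2-x^2-y^2$ and $-1$ is a sum of squares in $\Z_2$. Suppose that $2\psi$ is a sum of four squares. As $3$ is a unit, we can write the four linear forms as $x+w$, $y+w$, $w-x-y$, $t+w$, and then
\[\psi=x^2+xy+y^2+\tfrac12t^2+tw+2w^2.\]
If $k$ is the valuation of $2$, integrality gives $t=\varpi^{\lceil k/2\rceil}z$ for a linear form $z$ over $\mathfrak o$. Fix a binary form $\nu$ that is irreducible modulo $\varpi$.

If $k$ is odd, then $\psi\equiv x^2+xy+y^2\pmod\varpi$. This cannot hold for both $\psi=X_1X_2$ and $\psi=\nu$, because their reductions are nondegenerate and inequivalent.

If $k$ is even, take $\psi=\varpi\nu$. Then $x^2+xy+y^2+\varepsilon z^2\equiv0\pmod\varpi$, where $\varepsilon=\varpi^k/2$ is a unit. This equation defines a smooth conic, which contains no line. So $x,y,z$ all vanish modulo $\varpi$ at some primitive vector of $\mathfrak o^2$. There $\psi$ is divisible by $\varpi^2$, although $\nu$ takes a unit value, a contradiction.
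\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
Let $F$ and $R$ be as in Theorem \ref{thm:general}, with $r=1$ in parts (3) and (4). There are only finitely many orders of bounded degree and discriminant. So $F$ lies in a finite set of fields, and $F\neq K$ for all but finitely many $\O$. This gives (1), where $F=\Q$, and together with Lemma \ref{lem:five} it gives (4).

In (2), we have $EF\neq K$ for all but finitely many $K$, and then $F\subseteq E$. By \eqref{eq:chain}, $g_{\O_K}(r)=g_{\O_E}(\O_K^r)$, and $\O_K^r$ is free over $\O_E$.

In (3), we have $h=[K:F]\geq\ell\geq3$. Clearing denominators shows that $g_R(\O)\geq g_F(h)$. Finally, $g_F(h)=h+3$ for every totally real field $F$ and every $h\geq3$ by \cite[Proposition 3.2]{BLOP}.
\end{proof}

\end{document}
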